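\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[UKenglish]{babel}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\lt}{L}
\DeclareMathOperator{\rt}{R}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\spann}{span}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Isotopy and the Gelfand--Mazur problem for normed division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The non-associative Gelfand--Mazur problem asks whether every normed complex division
algebra is isomorphic to $\C$. The answer is known to be affirmative for complete
algebras. We show that it is negative in general: the field of germs of meromorphic
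functions has an explicit commutative isotope that is a normed algebra.

Counterexamples with unity exist as well. In fact, every unital Banach algebra without zero
divisors embeds in a unital normed division algebra. On the other hand, by means of
autotopies we prove that the Gelfand--Mazur theorem holds in 25 of the 26 varieties of
quasigroups of Bol--Moufang type, the flexible variety being the only exception.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Algebras in this paper are complex. They need not be associative, unital or finite
dimensional.}

\medskip

A non-zero algebra $A$ is called a \emph{division algebra} if the operators
$\lt_a\colon x\mapsto ax$ and $\rt_a\colon x\mapsto xa$ are bijective whenever $a\ne0$. It
is \emph{normed} if it carries a vector space norm with $\|xy\|\le\|x\|\,\|y\|$, and a
\emph{Banach algebra} if this norm is complete. For $\alpha,\beta\in\gl(A)$, the product
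$x\circ y=\alpha(x)\beta(y)$ defines an \emph{isotope} $A_{\alpha,\beta}$ of $A$, which is
a division algebra whenever $A$ is. An \emph{autotopy} of $A$ is a triple
$(\varphi_1,\varphi_2,\varphi_3)$ in $\gl(A)^3$ satisfying
$\varphi_1(xy)=\varphi_2(x)\varphi_3(y)$ identically. Here $\gl(A)$ consists of all linear
bijections of $A$, continuous or not.

By the theorem of Gelfand and Mazur \cite{Ge,Ma}, the only associative normed division
algebra is $\C$. Completeness is not needed for this result. In 1977, Kaidi \cite{Ka}
showed that associativity can be dropped if the norm is complete. The question that remains
is the \emph{non-associative Gelfand--Mazur problem}:
\begin{quotation}
\emph{Is every normed complex division algebra isomorphic to $\C$?}
\end{quotation}
It is recorded as open by Rochdi \cite[Introduction]{Ro}, who gives a positive answer under
a further hypothesis on the topological divisors of zero. Positive answers are also known
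for alternative and Jordan algebras, and under one-sided alternative laws; see
\cite{Ka,Ya} and the account in \cite[Section~2.7]{CR}. The related question about real
Banach algebras, which goes back to Wright \cite{Wr}, is not considered here.

Our starting point is the method of Darp\"o and P\'erez-Izquierdo \cite{DP}. Following
Belousov, they regard the non-zero elements of a finite-dimensional division algebra as a
quasigroup. They translate identities into autotopies, use these to recognise the algebra
as an isotope of a classical one, and finally determine which isotopy maps are compatible
with the given conditions. We apply this scheme with the inequality $\|xy\|\le\|x\|\,\|y\|$
among the conditions. Being a division algebra is an invariant of isotopy, but being
normable turns out not to be. So one may start from a field that has no algebra norm, and
leave the estimate to the isotopy maps. We prove the following.
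\begin{enumerate}
\item There is an infinite-dimensional commutative normed division algebra, isotopic to a
  field, whose norm comes from an inner product (Theorem~\ref{thm:isotope}). This solves
  the problem in the negative.
\item Every unital Banach algebra without zero divisors is a closed subalgebra of a unital
  normed division algebra (Theorem~\ref{thm:unital}). So the answer remains negative for
  unital algebras.
\item An identity of Bol--Moufang type forces a normed division algebra to be $\C$ if and
  only if it is not equivalent to the flexible law (Theorem~\ref{thm:BM}).
\end{enumerate}

Two other ideas come from earlier work. The weighted norms on Laurent series in
Section~\ref{sec:isotope} are modelled on Williamson's topology on $\C(t)$ \cite{Wi}. The
free adjunction of solutions of equations $ay=b$, on which the proof of
Theorem~\ref{thm:unital} rests, was used by B.~H.~Neumann \cite{Ne} for rings without
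topology.

Section~\ref{sec:isotope} contains the explicit example. Algebras with unity are discussed
in Section~\ref{sec:unity}, and identities in Section~\ref{sec:identities}. The proof of
Theorem~\ref{thm:unital}, which is longer than the others, is postponed to
Section~\ref{sec:proof}.

We put $\lt_A=\{\lt_a\mid a\in A\}$ and $\rt_A=\{\rt_a\mid a\in A\}$, and denote the
opposite algebra by $A^{\mathrm{op}}$. In a unital algebra, scalars are identified with
multiples of $1\ne0$. The symbol $\oplus_1$ stands for the $\ell^1$-sum of normed spaces,
and $\hat\otimes$ for the projective tensor product of Banach spaces. Thus
$\|x\otimes y\|=\|x\|\,\|y\|$.

\section{A normed isotope of a field} \label{sec:isotope}

Let $K$ be the field of germs of meromorphic functions at $0\in\C$. Its elements are the
Laurent series $f=\sum_{n\in\Z}f_nt^n$ such that $f_n=0$ for all but finitely many $n<0$,
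and $|f_n|$ grows at most exponentially as $n\to\infty$. Define two sequences of positive
numbers by
\[
 w_n=\begin{cases} 1/n! & \text{if } n\ge0,\\ 1 & \text{if } n<0,\end{cases}
 \qquad\qquad
 v_n=\begin{cases} 2^n & \text{if } n\ge0,\\ |n|! & \text{if } n<0.\end{cases}
\]
The series in
\begin{equation} \label{eq:norm}
 \|f\|^2=\sum_{n\in\Z}|f_n|^2w_n^2
\end{equation}
converges for every $f\in K$, and defines a norm on $K$ that comes from an inner product.

\begin{lma} \label{lma:weights}
For all $m,n\in\Z$, we have $w_{m+n}\le v_mv_nw_mw_n$.
\end{lma}

\begin{proof}
If $m$ and $n$ are both non-negative, or both negative, then $w_{m+n}\le w_mw_n$, and
$v_m,v_n\ge1$. By symmetry, it remains to consider $m=-k<0\le n$. If $n\ge k$ then
\[
 \frac{w_{m+n}}{w_mw_n}=\frac{n!}{(n-k)!}=k!\binom{n}{k}\le k!\,2^n=v_mv_n .
\]
If $n<k$ then the same quotient equals $n!$, which is at most $k!\le v_mv_n$.
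\end{proof}

Set $c_n=2^{-|n|-1}v_n^{-1}$, and
\[
 \alpha\Big(\sum_n f_nt^n\Big)=\sum_n c_nf_nt^n .
\]
For $n\ge0$ we have $c_n=\frac12 4^{-n}$, so $\alpha$ acts on convergent power series by
$f(t)\mapsto\frac12f(t/4)$, which is bijective. It is also bijective on the space of
principal parts, since these are finite sums. Hence $\alpha\in\gl(K)$.

\begin{thm} \label{thm:isotope}
With the norm \eqref{eq:norm}, the isotope $K_{\alpha,\alpha}$ is a commutative, separable,
infinite-dimensional normed division algebra.
\end{thm}

\begin{proof}
The product $f\circ g=\alpha(f)\alpha(g)$ is commutative. For $f\ne0$, the equation
$f\circ g=h$ has the unique solution $g=\alpha^{-1}(h/\alpha(f))$. The monomials $t^n$ are
linearly independent and span a dense subspace. Finally, Minkowski's inequality and
Lemma~\ref{lma:weights} give
\begin{align*}
 \|f\circ g\| &\le \sum_{m,n}c_mc_n|f_m|\,|g_n|\,w_{m+n} \\
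 &\le \Big(\sum_m 2^{-|m|-1}|f_m|w_m\Big)\Big(\sum_n 2^{-|n|-1}|g_n|w_n\Big).
\end{align*}
As $\sum_{n\in\Z}4^{-|n|-1}=5/12$, the Cauchy--Schwarz inequality shows that
$\|f\circ g\|\le\frac{5}{12}\|f\|\,\|g\|$.
\end{proof}

\begin{rmk} \label{rmk:isotope}
The algebra $K_{\alpha,\alpha}$ has no unity. The usual way to create one is to choose
$e\ne0$ and pass to the isotope $f*g=\rt_e^{-1}(f)\circ\lt_e^{-1}(g)$, where $\lt_e$ and
$\rt_e$ refer to the product $\circ$. Here $f*g=fg/\alpha(e)^2$, so this isotope is a field
isomorphic to $K$. By the Gelfand--Mazur theorem it has no algebra norm. Thus the reduction
to the unital case, which is basic in \cite{DP}, is not available for incomplete normed
algebras.
\end{rmk}

\section{Normed division algebras with unity} \label{sec:unity}

In view of Remark~\ref{rmk:isotope}, the unital case is a separate question. A unity
imposes a real constraint: if $|\lambda|>\|x\|$, then the solution of $(\lambda+x)y=b$ is
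prescribed by the Neumann series and cannot be chosen freely. Nevertheless, the obvious
necessary condition for a unital Banach algebra to embed in a normed division algebra is
also sufficient.

\begin{thm} \label{thm:unital}
Let $E$ be a unital Banach algebra without zero divisors. Then $E$ is a unital subalgebra
of a unital normed division algebra $D$, such that $\|1\|=1$ in $D$ and the norm of $D$
restricts to an equivalent norm on $E$.
\end{thm}

Taking for $E$ the disc algebra, we obtain the following.

\begin{cor}
There exists an infinite-dimensional normed division algebra with a unity of norm one.
\end{cor}

Theorem~\ref{thm:unital} contrasts with the associative theory, where a topological divisor
of zero cannot become invertible in any normed extension; cf.\ \cite{Ar}. We do not know
whether a counterexample to the Gelfand--Mazur theorem can be commutative and unital at the
same time.

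\section{Quasigroup identities} \label{sec:identities}

In this section we determine some identities that rule out examples like those above. The
analytic input is the usual spectral argument, which also underlies Kaidi's theorem.

\begin{lma} \label{lma:spectrum}
Let $A$ be a normed division algebra, and $S\subseteq A$ a subspace such that $\lt_x^{-1}$
is bounded for every non-zero $x\in S$. Then $\dim S\le1$.
\end{lma}

\begin{proof}
Suppose that $a,b\in S$ are linearly independent, and put $T=\lt_a^{-1}\lt_b$. For every
$\lambda\in\C$, the operator $T-\lambda=\lt_a^{-1}\lt_{b-\lambda a}$ is bounded and has a
bounded inverse. The extension of $T$ to the completion of $A$ therefore has empty
spectrum, which is impossible.
\end{proof}

The next lemma produces autotopies. In finite dimension it follows by counting dimensions;
compare the description of isotopes with inversion on the left in \cite[Section~2]{DP}.

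\begin{lma} \label{lma:autotopy}
Let $A$ be a division algebra and $f,g\in\gl(A)$. If $f\lt_Ag\subseteq\lt_A$, then
$f\lt_Ag=\lt_A$. Equivalently, $(f,\psi,g^{-1})$ is an autotopy of $A$ for some
$\psi\in\gl(A)$.
\end{lma}

\begin{proof}
The formula $f\lt_yg=\lt_{\psi(y)}$ defines an injective linear map $\psi$, and it is
equivalent to $f(yz)=\psi(y)g^{-1}(z)$ for all $z$. Let $w\in A$, and fix $z\ne0$. Since
$\rt_{g(z)}$ is surjective, there exists $y\in A$ with $f(y\,g(z))=wz$. Then
$\psi(y)z=wz$, so $\psi(y)=w$.
\end{proof}

\begin{prop} \label{prop:criterion}
Let $A$ be a normed division algebra and $S\subseteq A$ a subspace. Assume that for each
non-zero $x\in S$, one of the spaces
\[
 \lt_x^2\lt_A, \qquad \lt_x\lt_A\lt_x, \qquad \lt_A\lt_x^2
\]
is contained in $\lt_A$. Then $\dim S\le1$. The same holds with $\rt$ in place of $\lt$.
\end{prop}

\begin{proof}
By Lemma~\ref{lma:autotopy}, there exists $y\in A$ such that $\lt_x$ equals
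$\lt_x^2\lt_y$, $\lt_x\lt_y\lt_x$ or $\lt_y\lt_x^2$. In each case $\lt_x^{-1}=\lt_y$, which
is bounded, and Lemma~\ref{lma:spectrum} applies. For the last assertion, consider
$A^{\mathrm{op}}$.
\end{proof}

\subsection{Identities of Bol--Moufang type}

Consider a word of length four in three letters, each of which occurs. An identity of
\emph{Bol--Moufang type} equates two different bracketings of such a word. Phillips and
Vojt\v{e}chovsk\'y \cite{PV} proved that these identities define 26 varieties of
quasigroups, and found the inclusions between them; the result is reproduced in
\cite[Section~5.2]{DP}. One of the varieties consists of the \emph{flexible} quasigroups,
those satisfying $x(yx)=(xy)x$. Each of the other 25 is contained in one of the nine
varieties in Table~\ref{tb:BM}, or in the mirror image of one of them.

\begin{table}[ht]
\caption{Nine varieties of Bol--Moufang type}
\centering
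\begin{tabular}{|c|c|c|}
\hline
Variety & Identity & In terms of operators \\
\hline
LBQ & $x(y(xz))=(x(yx))z$ & $\lt_x\lt_y\lt_x=\lt_{x(yx)}$ \\
LC2 & $x(x(yz))=(x(xy))z$ & $\lt_x^2\lt_y=\lt_{x(xy)}$ \\
LC3 & $x(x(yz))=((xx)y)z$ & $\lt_x^2\lt_y=\lt_{(xx)y}$ \\
CQ  & $x(y(yz))=((xy)y)z$ & $\lt_x\lt_y^2=\lt_{(xy)y}$ \\
LAQ & $x(x(yz))=(xx)(yz)$ & $\lt_x^2=\lt_{xx}$ \\
LNQ & $(xx)(yz)=((xx)y)z$ & $\lt_{xx}\lt_y=\lt_{(xx)y}$ \\
MNQ & $x((yy)z)=(x(yy))z$ & $\lt_x\lt_{yy}=\lt_{x(yy)}$ \\
LG2 & $(xy)(zz)=(x(yz))z$ & $\rt_{zz}\rt_y=\rt_z\rt_{yz}$ \\
LG3 & $x(y(zy))=(x(yz))y$ & $\rt_{y(zy)}=\rt_y\rt_{yz}$ \\
\hline
\end{tabular}
\label{tb:BM}
\end{table}

The associative and alternative cases of the following theorem belong to the earlier work
mentioned in the introduction.

\begin{thm} \label{thm:BM}
For an identity of Bol--Moufang type, the following are equivalent:
\begin{enumerate}
\item every normed division algebra satisfying it is isomorphic to $\C$;
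\item it does not define the variety of flexible quasigroups.
\end{enumerate}
\end{thm}

\begin{proof}
A commutative quasigroup is flexible, so (1) implies (2) by Theorem~\ref{thm:isotope}.

Conversely, let $A$ be a normed division algebra satisfying an identity as in (2). After
passing to $A^{\mathrm{op}}$ if necessary, we may assume that $A\setminus\{0\}$ lies in one
of the varieties of Table~\ref{tb:BM}. A one-dimensional division algebra is isomorphic to
$\C$, so suppose that $\dim A\ge2$. In each case we contradict
Proposition~\ref{prop:criterion}.

For LBQ, LC2, LC3 and CQ, the proposition applies directly with $S=A$.

For LAQ, the space $\lt_A$ is closed under squaring, hence under $\{F,G\}=FG+GF$. The
formula $2FGF=\{F,\{F,G\}\}-\{F^2,G\}$ gives $\lt_x\lt_A\lt_x\subseteq\lt_A$ for all $x$.

For LNQ and MNQ, let $S$ be the span of all squares in $A$. For $a\in S$ we have
$\lt_a\lt_A\subseteq\lt_A$ in the first case and $\lt_A\lt_a\subseteq\lt_A$ in the second.
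Applying the inclusion twice, we see that $\dim S\le1$. Then $x\mapsto xx$ is given by a
complex quadratic form on a space of dimension at least two. It has a non-trivial zero,
which is impossible in a division algebra.

For LG3, we have $yA=A$ when $y\ne0$, so $\rt_y\rt_A\subseteq\rt_A$, and we may take $S=A$.

For LG2, fix $y_0\ne0$ and choose $e$ with $y_0e=y_0$. Putting $(y,z)=(y_0,e)$ in the
operator identity gives $\rt_{ee}=\rt_e$. Putting $z=e$ then gives $\rt_y=\rt_{ye}$ for all
$y$, so $e$ is a right unity. Now $y=e$ yields $\rt_{zz}=\rt_z\rt_{ez}$, whence
$\rt_{ez}\rt_y=\rt_{yz}$ for all $y$ and all $z\ne0$. Since $eA=A$, we conclude as for LG3.
\end{proof}

\section{Proof of Theorem~\ref{thm:unital}} \label{sec:proof}

We call a unital normed algebra $A$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $A$ has no zero divisors;
\item[(A2)] $A=\C1\oplus_1A^0$ for a given hyperplane $A^0$, and $\|1\|=1$;
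\item[(A3)] every finite subset of $A$ lies in a complete unital subalgebra.
\end{itemize}
The last condition will take care of the Neumann series.

We shall renormalise as follows. Suppose that a unital algebra has a vector space norm
satisfying (A2), and that $\|xy\|\le c\|x\|\,\|y\|$ for all $x,y\in A^0$, where $c\ge1$.
Then
\begin{equation} \label{eq:renorm}
 \|\lambda+x\|'=|\lambda|+c\|x\| \qquad (\lambda\in\C,\ x\in A^0)
\end{equation}
is an equivalent norm satisfying (A2). It is submultiplicative, since
$\|xy\|'\le c\|xy\|\le\|x\|'\|y\|'$ for $x,y\in A^0$.

\begin{prop} \label{prop:step}
Let $A$ be admissible and $\eps>0$. There is an admissible algebra $B$, containing $A$ as a
unital subalgebra, such that
\begin{enumerate}
\item $A^0\subseteq B^0$, and $\|x\|_B=(1+3\eps)\|x\|_A$ for all $x\in A^0$;
\item $A\subseteq aB$ for every non-zero $a\in A$.
\end{enumerate}
\end{prop}

We first construct $B$, and then verify its properties in two lemmas.

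\subsection{The equations to be solved}

Consider the one-dimensional subspaces $\C a\subseteq A$ with $aA\ne A$. Such an $a$ is not
a scalar, so in each of these subspaces we can fix one generator $a=\lambda+a^0$ with
$a^0\in A^0$ and $\|a^0\|=1$. Then $|\lambda|\le1$. Indeed, if $|\lambda|>1$ and $b\in A$,
the series $\sum_{k\ge0}(-1)^k\lambda^{-k-1}\lt_{a^0}^k(b)$ converges in $A$ by (A3), and
its sum solves $ay=b$.

For each chosen generator $a$, select vectors $b\in A$ of norm at most $\eps$ whose classes
form a Hamel basis of $A/aA$. Let $(a_i,b_i)_{i\in I}$ be the family of all pairs so
obtained, and write $a_i=\lambda_i+a_i^0$. Denote the completion of $A$ by
$\hat A=\C1\oplus_1\hat A^0$. By the Hahn--Banach theorem, there are functionals
$\varphi_i$ of norm one on $\hat A^0$ with $\varphi_i(a_i^0)=1$.

Let $(u_i)_{i\in I}$ be the unit vectors of $\ell^1(I)$, and set
\[
 T_0=\hat A^0\oplus_1\ell^1(I), \qquad V=\C1\oplus_1T_0, \qquad M=1+\eps .
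\]
For $p=x+\xi$ and $q=y+\eta$ in $T_0$, where $x,y\in\hat A^0$ and $\xi,\eta\in\ell^1(I)$,
define
\begin{align}
 p*q &= xy+\sum_i\eta_i\varphi_i(x)\,(b_i-\lambda_iu_i)\;\in V, \label{eq:star}\\
 \Delta(p,q) &= \xi\otimes q+\sum_i\eta_i\big(x-\varphi_i(x)a_i^0\big)\otimes u_i
   \;\in T_0\,\hat\otimes\,T_0 . \label{eq:delta}
\end{align}
Both maps are bilinear, and
\begin{equation} \label{eq:bounds}
 \|p*q\|\le M\|p\|\,\|q\|, \qquad \|\Delta(p,q)\|\le2\|p\|\,\|q\| .
\end{equation}
We extend $*$ to a product on $V$ with unity $1$. It agrees with the given product on
$\hat A$, and $a_i*u_i=b_i$. The algebra $V$ may have zero divisors, and the next step
serves to remove them.

\subsection{The algebra $B$}

Define Banach spaces recursively by
\[
 T_{k+1}=\bigoplus_{\max(r,s)=k}T_r\,\hat\otimes\,T_s \qquad (k\ge0),
\]
the finite direct sum having the $\ell^1$-norm. Let $W^0$ be the complete $\ell^1$-sum of
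all the $T_k$, $k\ge0$, and let $W=\C1\oplus_1W^0$. We make $W$ an algebra with unity $1$
by setting
\begin{equation} \label{eq:product}
 xy=x_0*y_0+\eps\,\Delta(x_0,y_0)+M\sum_{(r,s)\ne(0,0)}x_r\otimes y_s
\end{equation}
for $x=\sum_kx_k$ and $y=\sum_ky_k$ in $W^0$, where $x_k,y_k\in T_k$. Here
$\Delta(x_0,y_0)$ lies in $T_1$, and $x_r\otimes y_s$ lies in the summand
$T_r\,\hat\otimes\,T_s$ of $T_{\max(r,s)+1}$. By \eqref{eq:bounds},
\begin{equation} \label{eq:Wbound}
 \|xy\|\le(1+3\eps)\|x\|\,\|y\| \qquad (x,y\in W^0).
\end{equation}
The projection $\pi\colon W\to V$ along the $T_k$, $k\ge1$, is a continuous homomorphism
onto $(V,*)$. Since $\Delta$ vanishes on $\hat A^0\times\hat A^0$, the algebra $A$ is a
subalgebra of $W$. Since $\Delta(a_i^0,u_i)=0$, we have
\begin{equation} \label{eq:solved}
 a_iu_i=b_i \qquad (i\in I).
\end{equation}

For a finite subset $F$ of $A\cup\{u_i\mid i\in I\}$, let $B_F$ be the closed unital
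subalgebra of $W$ generated by $F$. These subalgebras form a directed family. Let $B$ be
their union, and put $B^0=B\cap W^0$. Then $B$ contains $A$ and satisfies (A2) and (A3).

\begin{lma} \label{lma:finite}
We have $\pi(B)\subseteq A\oplus\spann\{u_i\mid i\in I\}$.
\end{lma}

\begin{proof}
Given $F$, let $J=\{i\mid u_i\in F\}$. By (A3), there is a complete unital subalgebra $A'$
of $A$ containing $F\cap A$ and all $b_i$, $i\in J$. By \eqref{eq:star}, the space
$A'\oplus\spann\{u_i\mid i\in J\}$ is a unital subalgebra of $V$. It is closed and contains
$F$, so it contains $\pi(B_F)$.
\end{proof}

\begin{lma} \label{lma:domain}
The algebra $B$ has no zero divisors.
\end{lma}

\begin{proof}
Suppose that $x=\mu+\sum_kx_k$ and $y=\nu+\sum_ky_k$ are non-zero elements of $B$ with
$xy=0$, where $\mu,\nu\in\C$ and $x_k,y_k\in T_k$. Taking components in
\eqref{eq:product}, we get
\begin{align}
 (\mu+x_0)*(\nu+y_0)&=0, \label{eq:level0}\\
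 \mu y_1+\nu x_1+\eps\,\Delta(x_0,y_0)&=0, \label{eq:level1}\\
 \mu y_{k+1}+\nu x_{k+1}+M\sum_{\max(r,s)=k}x_r\otimes y_s&=0
   \qquad (k\ge1). \label{eq:levelk}
\end{align}

First we show that $\pi(x)\ne0$. Otherwise $\mu=0$ and $x_0=0$. Let $r\ge1$ be minimal with
$x_r\ne0$. The $T_r$-component of $xy$ is $\nu x_r$, so $\nu=0$. Now \eqref{eq:levelk}
gives $x_r\otimes y_s=0$ for every $s\ge0$, and hence $y=0$, a contradiction. The same
argument shows that $\pi(y)\ne0$.

By \eqref{eq:level0} and \eqref{eq:bounds},
\[
 |\mu|\,\|\pi(y)\|=\|x_0*\pi(y)\|\le M\|x_0\|\,\|\pi(y)\| .
\]
Thus $|\mu|\le M\|x_0\|$, and similarly $|\nu|\le M\|y_0\|$. In particular, $x_0$ and $y_0$
are non-zero. For $k\ge1$, put
\[
 d_k=\|x_0\|\,\|y_k\|+\|x_k\|\,\|y_0\| .
\]
The sum in \eqref{eq:levelk} contains the terms $x_0\otimes y_k$ and $x_k\otimes y_0$,
which lie in different $\ell^1$-summands. Therefore
\[
 Md_k\le\|\mu y_{k+1}+\nu x_{k+1}\|\le Md_{k+1} .
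\]
The sequence $(d_k)$ is thus non-decreasing. It is also summable, so it vanishes. It
follows that $x_k=y_k=0$ for all $k\ge1$, and \eqref{eq:level1} becomes
$\Delta(x_0,y_0)=0$.

By Lemma~\ref{lma:finite}, we can write $x_0=x'+\xi$ and $y_0=y'+\eta$ with $x',y'\in A^0$
and $\xi,\eta$ of finite support. Let $J$ be the support of $\eta$. Projecting the first
tensor factor in \eqref{eq:delta} onto $\ell^1(I)$ gives $\xi\otimes y_0=0$. So $\xi=0$,
and $x=\mu+x'\in A$. Applying the $i$th coordinate functional to the second factor then
gives
\[
 x'=\varphi_i(x')\,a_i^0 \qquad (i\in J).
\]
Equation \eqref{eq:level0} now reads
\begin{equation} \label{eq:last}
 x(\nu+y')+\sum_{i\in J}\eta_i\varphi_i(x')\,b_i
 +\sum_{i\in J}\eta_i\big(\mu-\lambda_i\varphi_i(x')\big)u_i=0 .
\end{equation}
Hence $\mu=\lambda_i\varphi_i(x')$, that is, $x=\varphi_i(x')a_i$, for every $i\in J$.

If $J$ is non-empty, then all the $a_i$ with $i\in J$ equal the chosen generator $a$ of
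$\C x$, and all the $\varphi_i(x')$ are non-zero. By \eqref{eq:last}, a non-trivial linear
combination of the corresponding $b_i$ lies in $aA$, contrary to their choice. If $J$ is
empty, then $x$ and $y$ both belong to $A$, contrary to (A1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
In view of \eqref{eq:Wbound}, we may renormalise $B$ by \eqref{eq:renorm} with
$c=1+3\eps$. By Lemma~\ref{lma:domain}, the result is admissible, and it satisfies (1).
Assertion (2) is clear if $aA=A$. Otherwise we may take $a$ to be a chosen generator. Then
$A$ is spanned by $aA$ and the vectors $b_i$ with $a_i=a$, and (2) follows from
\eqref{eq:solved}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:unital}]
Choose a closed hyperplane $E^0\subset E$ complementary to $\C1$, and replace the norm of
$E$ by the equivalent norm $|\lambda|+\|x\|$ on $\C1\oplus E^0$. After renormalising by
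\eqref{eq:renorm}, we obtain an admissible algebra $A_0$.

The opposite of an admissible algebra is admissible. Put $\eps_n=2^{-n}$. We obtain
$A_{n+1}$ from $A_n$ by applying Proposition~\ref{prop:step} with $\eps=\eps_n$: to $A_n$
itself when $n$ is even, and to $A_n^{\mathrm{op}}$, passing back to the opposite algebra
afterwards, when $n$ is odd. Let $D=\bigcup_nA_n$. This is a unital algebra without zero
divisors. If $a\ne0$ and $b$ belong to $A_n$, then both $ay=b$ and $ya=b$ have solutions in
$A_{n+2}$. So $D$ is a division algebra.

For $x\in A_n$, the sequence $(\|x\|_{A_m})_{m\ge n}$ is non-decreasing and bounded by
$C\|x\|_{A_n}$, where $C=\prod_{m\ge0}(1+3\eps_m)<\infty$. Its limit defines a
submultiplicative norm on $D$ with $\|1\|=1$, whose restriction to $A_0=E$ is equivalent
to the original norm.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar}
R.~Arens, \emph{Inverse-producing extensions of normed algebras},
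Trans. Amer. Math. Soc. \textbf{88} (1958), 536--548.

\bibitem{CR}
M.~Cabrera Garc\'ia and \'A.~Rodr\'iguez Palacios, \emph{Non-associative normed algebras.
Volume~1: The Vidav--Palmer and Gelfand--Naimark theorems}, Cambridge University Press,
2014.

\bibitem{DP}
E.~Darp\"o and J.~M.~P\'erez-Izquierdo, \emph{Inversion and quasigroup identities in
division algebras}, arXiv preprint, May 2012.

\bibitem{Ge}
I.~Gelfand, \emph{Normierte Ringe}, Mat. Sbornik \textbf{9} (1941), 3--24.

\bibitem{Ka}
A.~M.~Kaidi, \emph{Bases para una teor\'ia de las \'algebras no asociativas normadas},
doctoral thesis, Universidad de Granada, 1977.

\bibitem{Ma}
S.~Mazur, \emph{Sur les anneaux lin\'eaires}, C. R. Acad. Sci. Paris \textbf{207} (1938),
1025--1027.

\bibitem{Ne}
B.~H.~Neumann, \emph{Embedding non-associative rings in division rings},
Proc. London Math. Soc. (3) \textbf{1} (1951), 241--256.

\bibitem{PV}
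J.~D.~Phillips and P.~Vojt\v{e}chovsk\'y, \emph{The varieties of quasigroups of
Bol--Moufang type: an equational reasoning approach}, J. Algebra \textbf{293} (2005),
17--33.

\bibitem{Ro}
A.~Rochdi, \emph{Alg\`ebres non associatives norm\'ees de division. Classification des
alg\`ebres r\'eelles de Jordan non commutatives de division lin\'eaire de dimension~8},
arXiv:1002.0312.

\bibitem{Wi}
J.~H.~Williamson, \emph{On topologising the field $C(t)$}, Proc. Amer. Math. Soc.
\textbf{5} (1954), 729--734.

\bibitem{Wr}
F.~B.~Wright, \emph{Absolute valued algebras}, Proc. Nat. Acad. Sci. U.S.A. \textbf{39}
(1953), 330--332.

\bibitem{Ya}
B.~R.~Yahaghi, \emph{Spectrum in alternative topological algebras and a new look at old
theorems}, arXiv:2401.00985.

\end{thebibliography}

\end{document}
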